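\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\let\leq\leqslant
\let\geq\geqslant

\title{Switching and sampling: a short route to almost Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christoph, Hunter and Sudakov proved that tough graphs, connected vertex-transitive graphs and nearly regular expanders have almost spanning cycles once the toughness or degree is polylogarithmic. We give a short proof of all three results, with the factor $\log\log n$ removed from their degree conditions.

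The proof rests on one tail bound for the number of components of a random induced subgraph, obtained by switching the state of a single vertex. This bound also gives the known theorems on the connectivity and toughness of random induced subgraphs.
\end{abstract}

\section{Introduction}
One way to build a long cycle is to reserve a small random set of vertices, cover the rest of the graph by paths, and join the paths through the reserved set. For this to work, the random set has to inherit the connectivity of the graph. A naive union bound does not show this, because a graph may have exponentially many small vertex cuts.

Christoph, Hunter and Sudakov~\cite{CHS} overcame the difficulty with their thinning--sprinkling technique, and so obtained asymptotic forms of the Hamiltonicity conjectures of Chv\'atal and Lov\'asz. They carry out the technique anew for each class of graphs. In this paper we derive their cycle theorems from a single inequality, whose proof takes about a page.

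\subsection{The switching technique}
Write $c(H)$ for the number of components of a graph $H$. Call a set of vertices \emph{$p$-random} if each vertex is placed in it independently with probability $p$. Our inequality says that if many vertices must be deleted to break a graph into $k$ pieces, then a random deletion is unlikely to do so. Some vertices may be protected from deletion.

\begin{theorem}\label{thm:components}
Let $H$ be a graph on at most $n$ vertices, let $F\subseteq V(H)$, let $s\geq0$ and let $k\geq2$ be an integer. Suppose that every $Z\subseteq V(H)\setminus F$ with $c(H-Z)\geq k$ has $|Z|\geq s$. Then a $p$-random set $R\subseteq V(H)$ satisfies
\[
\PP\bigl(c(H[F\cup R])\geq k\bigr)\leq(2n)^k e^{-p^2s/16}.
\]
\end{theorem}

The idea is to raise the sampling probability continuously and watch the components merge. Around any $k$ components there is a separator in which every vertex either merges two components when added, or would do so if one further vertex were present. Adding that further vertex is a switching which costs a factor of order $p$ and can be undone in at most two ways. On average, therefore, $\Omega(ps)$ vertices cause a merger, and integrating this rate gives the exponent $p^2s$.

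We state two consequences for an $n$-vertex graph $G$ and a $p$-random set $V_p\subseteq V(G)$. Recall that $G$ is \emph{$t$-tough} if $|S|\geq t\cdot c(G-S)$ whenever $c(G-S)\geq2$. The first consequence is due to Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK} for connectivity, and to Christoph, Hunter and Sudakov~\cite[Theorem~1.2]{CHS} for toughness.

\begin{theorem}\label{thm:sample-tough}
Let $p^2t=\omega(\log n)$. If $G$ is $t$-connected (respectively, $t$-tough), then with probability $1-e^{-\Omega(p^2t)}$ the graph $G[V_p]$ is $\Omega(p^2t)$-connected (respectively, $\Omega(p^2t)$-tough).
\end{theorem}

Call $G$ \emph{nearly $d$-regular} if its minimum degree is $d$ and its maximum degree is $(1+o(1))d$. Call it a \emph{$\lambda$-expander} if every set $U$ of at most $n/2$ vertices has at least $\lambda|U|$ neighbors outside $U$. The second consequence is \cite[Theorem~1.3 and Corollary~6.4]{CHS}.

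\begin{theorem}\label{thm:sample-regular}
Fix $\varepsilon>0$. Let $G$ be a nearly $d$-regular $\lambda$-expander, or let $G$ be a connected vertex-transitive graph of degree $d$ and put $\lambda=1$. If $p^2\lambda d=\omega(\log n)$, then $G[V_p]$ is $(1-\varepsilon)$-tough with probability $1-e^{-\Omega(p^2\lambda d)}$.
\end{theorem}

\subsection{Almost Hamilton cycles}
Chv\'atal~\cite{Chv} conjectured that some constant toughness forces a Hamilton cycle, and Lov\'asz~\cite{Lov} asked whether every connected vertex-transitive graph has a Hamilton path. Almost spanning cycles in nearly regular sublinear expanders were found by Letzter, Methuku and Sudakov~\cite{LMS}, for degrees exceeding a large power of $\log n$. Our main purpose is a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
An $n$-vertex graph $G$ has a cycle of length $(1-o(1))n$ in each of these cases:
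\begin{enumerate}
\item[(a)] $G$ is $t$-tough with $t=\omega(\log^3n)$;
\item[(b)] $G$ is connected and vertex-transitive of degree $d=\omega(\log^3n)$;
\item[(c)] $G$ is a nearly $d$-regular $\lambda$-expander with $\lambda d=\omega(\log^3n)$.
\end{enumerate}
\end{theorem}

These are Theorems~1.7--1.9 of~\cite{CHS}, where (b) and (c) have the extra hypothesis $d=\omega(\log^3n\log\log n)$. It is remarked there that further tools would remove the last factor.

Stronger results have since appeared. Ma and Zhao~\cite{MZ} found a cycle of length at least $(1-d^{-1/100})n$ in every connected vertex-transitive graph of large degree $d$. Their proof draws on a structure theorem of DeVos and Mohar, on Mader's path packing theorem and its matroid, and on a bound for the number of cycles in a random cycle factor. A very recent preprint~\cite{Tough} announces a proof of Chv\'atal's conjecture itself; its full text was not available to us, so we cannot compare methods. We use neither result.

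From~\cite{CHS} we keep the scheme of joining paths in $O(\log n)$ rounds by Gallai's theorem and, in (b) and (c), of finding the initial paths in random layers by Menger's theorem. The savings are as follows.
\begin{itemize}
\item Theorem~\ref{thm:components} replaces the three separate thinning--sprinkling arguments, including the adaptive explorations, the doubling lemma and the lemmas on disjoint short paths.
\item In (a) we start from one-vertex paths, so neither a minimal path cover nor a matching argument is needed. The whole proof of (a) is in Section~\ref{sec:switching} and in Section~\ref{sec:cycles} up to the end of Section~\ref{sec:tough-cycles}.
\item In (b) a short averaging argument replaces the weak regularity lemma and Watkins' connectivity theorem. Cases (b) and (c) then have a common proof, in which a variance estimate replaces the local lemma.
\end{itemize}

\section{Framework and notation}
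The graph $G$ always has $n$ vertices, and asymptotic statements refer to $n\to\infty$. Logarithms are natural. For a vertex set $C$, let $N(C)$ be its set of neighbors outside $C$, and put $N[C]=C\cup N(C)$.

We use the theorems of Hall and Menger, a theorem of Gallai stated in Section~\ref{sec:cycles}, and Chernoff's bound: a binomial variable of mean $\mu$ differs from $\mu$ by at least $\delta\mu$ with probability at most $2e^{-\delta^2\mu/3}$, for $0<\delta\leq1$. We also use the Margulis--Russo formula~\cite{Rus}. If $g$ is a real function on the subsets of a finite set $V$ and $X\subseteq V$ is $q$-random, then
\begin{equation}\label{eq:russo}
\frac{\mathrm d}{\mathrm dq}\,\EE g(X)=\sum_{x\in V}\EE\bigl[g(X\cup\{x\})-g(X\setminus\{x\})\bigr].
\end{equation}
To see this, give each element its own probability, observe that $\EE g(X)$ is affine in each of these probabilities, and apply the chain rule.

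\section{The switching technique}\label{sec:switching}
Here we prove Theorem~\ref{thm:components}. As in~\cite{CHS}, we follow only the components meeting a random set of seeds, and look two steps out from them. The use of short paths between sampled components goes back to~\cite{CGK}. Comparing counts of pivotal vertices by a local modification is a familiar device in percolation; see~\cite{AG}.

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Assume $p>0$. Let $D$ be the union of $F$ and a $p/2$-random subset of $V(H)$, and let $X\subseteq V(H)$ be an independent $q$-random set. A \emph{cluster} is a component of $H[D\cup X]$ that meets $D$. Let $M=M(D,X)$ be the number of clusters, and note that it cannot increase when $X$ grows.

A \emph{configuration} is a triple $(D,X,\mathcal C)$ in which $\mathcal C$ is a set of $k$ clusters. Its \emph{weight} is the probability of the outcome $(D,X)$. The total weight of all configurations is thus
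\[
f(q)=\EE\binom Mk.
\]
In a given configuration, call a vertex $x$
\begin{itemize}
\item a \emph{junction} if it has neighbors in two different clusters, at least one of them in $\mathcal C$;
\item an \emph{exit} if there are $C\in\mathcal C$ and an edge $xy$ such that $x\in N(C)$, $y\notin N[C]$, and neither $x$ nor $y$ is a junction.
\end{itemize}
Junctions and exits lie outside $D\cup X$, and hence outside $F$. Let $a(q)$ be the sum, over all configurations, of the weight times the number of junctions. Define $b(q)$ in the same way for exits.

\begin{claim}\label{cl:separator}
$a+b\geq sf$.
\end{claim}
\begin{proof}
Let $Z$ be the set of junctions and exits of a configuration. For each $C\in\mathcal C$, the set $N[C]\setminus Z$ contains $C$ and meets no other cluster. By the definition of an exit, no edge of $H-Z$ leaves this set. So the members of $\mathcal C$ lie in $k$ different components of $H-Z$, and therefore $|Z|\geq s$.
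\end{proof}

\begin{claim}\label{cl:switch}
$a+b\leq4a/p$.
\end{claim}
\begin{proof}
For each configuration $(D,X,\mathcal C)$ and each of its exits $x$, fix $C$ and $y$ as in the definition. As $x$ is not a junction, $C$ is the only cluster containing a neighbor of $x$. In particular, all neighbors of $x$ in $D$ lie in $C$, the vertex $y$ lies in no cluster, and $y\notin D$.

Switch from $D$ to $D'=D\cup\{y\}$. The new cluster $K$ containing $y$ absorbs the old clusters adjacent to $y$. All other clusters, including $C$, are unchanged. As $y$ was not a junction, if $K$ absorbs a member of $\mathcal C$ then it absorbs no other cluster. Hence the set $\mathcal C'$ of new clusters containing members of $\mathcal C$ has size $k$, and $\mathcal C$ is exactly the set of old clusters contained in members of $\mathcal C'$. The vertex $x$ is adjacent to exactly two new clusters, $C$ and $K$, so it is a junction of $(D',X,\mathcal C')$.

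The map $(D,X,\mathcal C,x)\mapsto(D',X,\mathcal C',x)$ is at most two-to-one. Indeed, once we know which of the two clusters adjacent to $x$ is $K$, we recover $y$ as the only neighbor of $x$ in $K\cap D'$, and this determines $D$ and $\mathcal C$. The map multiplies weights by $p/(2-p)$. Thus $bp/(2-p)\leq2a$, that is, $b\leq(4/p-2)a$.
\end{proof}

\begin{claim}\label{cl:derivative}
$f'\leq-a/2$.
\end{claim}
\begin{proof}
By~\eqref{eq:russo} and the monotonicity of $M$ in $X$,
\[
-f'(q)\geq\sum_{x\in V(H)}\EE\left[\binom{M(D,X)}k-\binom{M(D,X\cup\{x\})}k\right],
\]
and the expression in brackets is never negative. If $x$ is adjacent to at most one cluster, it is not a junction for any $\mathcal C$. If it is adjacent to $j\geq2$ clusters, it is a junction for exactly $\binom Mk-\binom{M-j}k$ choices of $\mathcal C$, while the expression in brackets equals $\binom Mk-\binom{M-j+1}k$. The latter is at least half the former, because the increments of $i\mapsto\binom ik$ are nondecreasing.
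\end{proof}

The three claims give $f'\leq-psf/8$. Since $f(0)\leq n^k$, it follows that $f(q)\leq n^ke^{-pqs/8}$. Take $q=p/(2-p)\geq p/2$, so that $D\cup X$ is distributed as $F\cup R$. Given $D\cup X$, its vertices outside $F$ belong to $D$ independently with probability $1/2$. So any $k$ given components of $H[D\cup X]$ are all clusters with probability at least $2^{-k}$, and
\[
\PP\bigl(c(H[F\cup R])\geq k\bigr)\leq2^kf(q)\leq(2n)^ke^{-p^2s/16}.\qedhere
\]
\end{proof}

\section{Subsampling tough graphs}
Theorem~\ref{thm:sample-tough} follows from Theorem~\ref{thm:components} by one use of the thinning trick of~\cite{CHS}. It is not needed for the results on cycles.

\begin{proof}[Proof of Theorem~\ref{thm:sample-tough}]
Suppose that $G$ satisfies the hypothesis of Theorem~\ref{thm:components} with $F=\varnothing$ and some $k$ and $s$. Let $\mathcal E$ be the event that $c(G[V_p]-S)\geq k$ for some $S\subseteq V_p$ with $|S|\leq p^2s/100$. Keep each vertex of $V_p$ independently with probability $1/2$, which gives a $p/2$-random set. Given an outcome in $\mathcal E$, with probability at least $2^{-p^2s/100-k}$ we discard all of $S$ and keep a vertex in each of $k$ components of $G[V_p]-S$. Hence
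\[
\PP(\mathcal E)\leq2^{p^2s/100+k}(2n)^ke^{-p^2s/64}\leq(4n)^ke^{-p^2s/200}.
\]
If $G$ is $t$-tough, take $s=tk$ and sum over $k\geq2$. If $G$ is $t$-connected, take $k=2$ and $s=t$, and note that $|V_p|\geq pt/2$ with probability $1-e^{-\Omega(pt)}$ by Chernoff's bound.
\end{proof}

\section{Subsampling vertex-transitive graphs and expanders}
A regular bipartite graph has toughness at most $1$, however large its degree. For the graphs in this section, much more is true if we count only components of size comparable to the degree.

\begin{definition}
Let $G$ have minimum degree $d$, and call a vertex set \emph{large} if it has at least $d/2$ vertices. For $0<t\leq d/2$, we say that $G$ is \emph{coarsely $t$-tough} if $|Z|\geq tj$ whenever $G-Z$ is disconnected and has $j$ large components.
\end{definition}

It is enough to check this for $j\geq2$. Indeed, if $j\leq1$ then some component of $G-Z$ is not large, and each of its vertices has at least $d/2\geq t$ neighbors in $Z$.

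\subsection{Coarse toughness of vertex-transitive graphs and expanders}
The first lemma is a form of~\cite[Lemma~5.4]{CHS}; related estimates are used in~\cite{MZ}. The proof in~\cite{CHS} applies a random automorphism to a tree on the parts of a weak regularity partition. We apply one to a sparse connected subgraph through a random set, and need no partition.

\begin{lemma}\label{lem:transitive}
A connected vertex-transitive graph $G$ of degree $d\geq2$ is coarsely $d/56$-tough.
\end{lemma}
\begin{proof}
Grow a tree from a single vertex as follows. While some vertex is at distance exactly $3$ from the tree, choose one and attach it by a shortest path. The chosen vertices have disjoint neighborhoods, so the final tree has at most $3n/d$ edges. Every vertex is within distance $2$ of it. Let $Y$ be a $2/d$-random set, and join each vertex of $Y$ to the tree by a shortest path. This gives a connected subgraph $T$ containing $Y$, with at most $7n/d$ edges in expectation.

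Let $\varphi$ be an independent, uniformly random automorphism of $G$. For each vertex $z$, the vertex $\varphi^{-1}(z)$ is uniform, so the expected number of edges of $\varphi(T)$ at $z$ is at most $14/d$. Now suppose that $G-Z$ has $j\geq2$ large components. The set $\varphi(Y)$ is $2/d$-random, so it meets these components independently, each with probability at least $1-1/e>1/2$. If it meets a large component $Q$ and another one, then the connected graph $\varphi(T)$ has an edge from $Q$ to $Z$. For each $Q$ this has probability at least $1/4$. Taking expectations gives $j/4\leq14|Z|/d$.
\end{proof}

\begin{lemma}\label{lem:expander}
For $\lambda>0$, a $\lambda$-expander $G$ of minimum degree $d$ is coarsely $\lambda d/6$-tough.
\end{lemma}
\begin{proof}
Any set of size $\lfloor n/2\rfloor$ shows that $\lambda\leq2$, so $\lambda d/6\leq d/2$. If $G-Z$ has $j\geq2$ large components, let $U$ be the union of the $\lfloor j/2\rfloor$ smallest of them. Then $jd/6\leq|U|\leq n/2$ and $N(U)\subseteq Z$, so $|Z|\geq\lambda jd/6$.
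\end{proof}

\subsection{Subsampling coarsely tough graphs}
In view of these lemmas, the next statement implies Theorem~\ref{thm:sample-regular}. To prove it we put most of the sample in the protected set $F$, which makes small components expensive to cut off as well.

\begin{proposition}\label{prop:coarse}
Fix $0<\varepsilon<1$. Let $G$ be nearly $d$-regular and coarsely $t$-tough, and let $p^2t=\omega(\log n)$. Then $G[V_p]$ is $(1-\varepsilon)$-tough with probability $1-e^{-\Omega(p^2t)}$.
\end{proposition}
\begin{proof}
Fix $0<\eta<1/4$ such that $\eta+\frac{1+\eta}{1-3\eta}\leq\frac1{1-\varepsilon}$. Implied constants may depend on $\eta$. Write $V_p=F\cup R$, where $F$ is $(1-\eta)p$-random and $R$ is an independent $q$-random set; necessarily $q\geq\eta p$. Since $pd\geq p^2t$, Chernoff's bound shows that, with probability $1-e^{-\Omega(p^2t)}$,
\begin{equation}\label{eq:degrees}
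(1-2\eta)pd\leq|N(v)\cap F|\leq|N(v)\cap V_p|\leq(1+\eta)pd
\quad\text{for all }v\in V(G).
\end{equation}

Condition on any outcome of $F$ in which every vertex has at most $2pd$ neighbors in $F$. For $S\subseteq V(G)$, let $B_S$ be the set of vertices of $G-S$ with fewer than $\eta pd$ neighbors in $F\setminus S$. Form $H_S$ from $G-S$ by adding edges to make $B_S$ a clique. For $k\geq2$ and $|S|\leq k/\eta$, we check the hypothesis of Theorem~\ref{thm:components} for $H_S$ with protected set $F\setminus S$.

Let $Z\subseteq V(H_S)\setminus F$ satisfy $c(H_S-Z)\geq k$, and put $Z'=S\cup Z$. At least $k-1$ components of $H_S-Z$ avoid $B_S$. Each of these is a component of the disconnected graph $G-Z'$. Each also contains at least $\eta pd$ vertices of $F$, namely the neighbors in $F\setminus S$ of any one of its vertices. If such a component is not large, these vertices send at least $\eta pd\cdot d/2$ edges to $Z'$. On the other hand, $G$ has at most $2pd|Z'|$ edges between $F$ and $Z'$. Bounding the number of large components by coarse toughness, and using $t\leq d/2$, we get
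\[
\frac k2\leq k-1\leq\frac{4|Z'|}{\eta d}+\frac{|Z'|}t\leq\frac{3|Z'|}{\eta t}.
\]
Thus $|Z|\geq\eta tk/6-k/\eta\geq\eta tk/7$ for large $n$.

Theorem~\ref{thm:components} now shows that $c(H_S[V_p\setminus S])\geq k$ with conditional probability at most $(2n)^ke^{-\eta^3p^2tk/112}$. Sum this over the at most $(n+1)^{k/\eta}$ choices of $S$ and over $k\geq2$. Removing the conditioning, we find that with probability $1-e^{-\Omega(p^2t)}$ we have both~\eqref{eq:degrees} and
\begin{equation}\label{eq:few}
c(H_S[V_p\setminus S])\leq\max\{1,\eta|S|\}\quad\text{for all }S\subseteq V(G).
\end{equation}

Assume this, and let $S\subseteq V_p$ satisfy $c(G[V_p]-S)\geq2$. Put $r=|B_S\cap V_p|$. By~\eqref{eq:degrees}, each vertex of $B_S$ has at least $(1-3\eta)pd$ neighbors in $S$, and each vertex of $S$ has at most $(1+\eta)pd$ neighbors in $V_p$. So $r\leq\frac{1+\eta}{1-3\eta}|S|$. If $r=0$, then~\eqref{eq:few} gives $c(G[V_p]-S)\leq\eta|S|$. If $r\geq1$, then removing the added edges from $H_S[V_p\setminus S]$ creates at most $r-1$ further components. In both cases
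\[
c(G[V_p]-S)\leq\eta|S|+r\leq\frac{|S|}{1-\varepsilon}.\qedhere
\]
\end{proof}

\section{Almost spanning cycles}\label{sec:cycles}
For a vertex set $A$, an \emph{$A$-path} is a path with at least one edge that meets $A$ exactly in its two ends. We need the following classical theorem.

\begin{proposition}[Gallai~\cite{Gal}]\label{prop:gallai}
If the maximum number of vertex-disjoint $A$-paths in a graph is $\nu$, then some set of at most $2\nu$ vertices meets every $A$-path.
\end{proposition}

\begin{lemma}\label{lem:gallai}
Let $A\subseteq V(H)$ with $|A|\geq2$. If $H$ has fewer than $|A|/6$ disjoint $A$-paths, then some $S\subseteq V(H)$ satisfies $c(H-S)\geq|A\setminus S|>\max\{1,2|S|\}$. In particular, $H$ is not $1/2$-tough.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:gallai} gives a set $S$ with $|S|<|A|/3$ that meets every $A$-path. The more than $2|A|/3$ vertices of $A\setminus S$ lie in different components of $H-S$.
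\end{proof}

For $R,W\subseteq V(G)$, say that $R$ \emph{links} $W$ if $G[A\cup R]$ has at least $|A|/6$ disjoint $A$-paths for every $A\subseteq W$ with $|A|\geq2$. Put $L=\lceil6\log n\rceil+1$. The next lemma is the joining argument of~\cite[Lemma~8.3]{CHS}.

\begin{lemma}\label{lem:join}
Let $\mathcal P$ be a family of disjoint paths in $G$, single vertices allowed, that cover at least three vertices and have all their ends in $W$. Let $R_1,\ldots,R_L$ be disjoint from each other and from these paths, and suppose that each $R_i$ links $W$. Then some cycle of $G$ contains every path of $\mathcal P$.
\end{lemma}
\begin{proof}
For $i=1,\ldots,L-1$, as long as at least two paths remain, let $A$ consist of one end of each path. Use at least $|A|/6$ disjoint $A$-paths in $G[A\cup R_i]$ to join paths in pairs. The number of paths falls to at most $5/6$ of its value, and all ends remain in $W$. Since $(5/6)^{L-1}n\leq1$, we finish with a single path. Its two ends are joined by a path with interior in $R_L$, which closes the cycle.
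\end{proof}

All three cases of Theorem~\ref{thm:main} use the same random partition. Given $t=\omega(\log^3n)$ with $t\leq n$, choose an integer $m$ such that
\begin{equation}\label{eq:m}
m=\omega(\log n)\qquad\text{and}\qquad m^3=o(t).
\end{equation}
Assign the vertices independently and uniformly to classes $W_1,\ldots,W_m$. Put $h=m-3L=(1-o(1))m$, and group the last $3L$ classes in threes to form $R_1,\ldots,R_L$. Each $R_i$ is $p$-random with $p=3/m$, and $p^2t=\omega(\log n)$ by~\eqref{eq:m}. By Chernoff's bound, with probability $1-o(1)$ all classes have size $(1+o(1))n/m$.

\subsection{Long cycles in tough graphs}\label{sec:tough-cycles}
In a tough graph, a random set links the entire vertex set.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume $t\leq n$, and take the partition above. Suppose that $R_i$ does not link $V(G)$, and let $A$ witness this. Apply Lemma~\ref{lem:gallai} to $G[A\cup R_i]$ and put $F=A\setminus S$. We obtain disjoint sets $F$ and $S$ with
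\[
k:=|F|\geq2,\qquad|S|<k/2,\qquad c\bigl(G[F\cup(R_i\setminus S)]\bigr)\geq k.
\]
For each $k$ there are at most $n^{2k}$ pairs $(F,S)$ of these sizes. For a fixed pair, $c(G-S-Z)\geq k$ implies $|Z|\geq tk-|S|\geq tk/2$, so Theorem~\ref{thm:components} applies to $G-S$ and $F$ with $s=tk/2$. Hence the probability that some $R_i$ does not link $V(G)$ is at most
\[
L\sum_{k\geq2}\bigl(2n^3e^{-p^2t/32}\bigr)^k=o(1).
\]
Fix a partition in which every $R_i$ links $V(G)$ and $|W_1\cup\dots\cup W_h|=(1-o(1))n$. Regard each vertex of $W_1\cup\dots\cup W_h$ as a path, and apply Lemma~\ref{lem:join}.
\end{proof}

\subsection{Long cycles in coarsely tough nearly regular graphs}
Here we only link $W_1\cup W_h$. Following~\cite[Lemma~8.5]{CHS}, we use Menger's theorem to find paths that run through $W_1,\ldots,W_h$ in order. It turns out to be enough that the numbers of neighbors of a vertex in the next and previous classes are close on average.

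\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
In both cases $G$ is nearly $d$-regular. By Lemmas~\ref{lem:transitive} and~\ref{lem:expander}, it is coarsely $t$-tough for some $t=\omega(\log^3n)$ with $t\leq d/2$. Take the partition above. Form a digraph on $W_1\cup\dots\cup W_h$ by directing the edges between $W_i$ and $W_{i+1}$ towards $W_{i+1}$, for $1\leq i<h$, and discarding all other edges. Denote its out- and in-degrees by $d^+$ and $d^-$, and put
\[
\beta=\sum_{v\in W_2\cup\dots\cup W_{h-1}}|d^+(v)-d^-(v)|.
\]
Given that $v\in W_i$ with $1<i<h$, the difference $d^+(v)-d^-(v)$ is a sum of $\deg_G(v)$ independent variables, each of mean $0$ and variance $2/m$. By the Cauchy--Schwarz inequality, $\EE\beta=O(n\sqrt{d/m})$. This is $o(nd/m^2)$, because $m^3=o(d)$. By Markov's inequality, Chernoff's bound and Proposition~\ref{prop:coarse}, we can therefore fix a partition in which
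\begin{itemize}
\item $\beta=o(nd/m^2)$ and $|W_1|=(1+o(1))n/m$;
\item every vertex has $(1+o(1))d/m$ neighbors in every class;
\item every $G[R_i]$ is $1/2$-tough.
\end{itemize}

We first show that each $R_i$ links $W=W_1\cup W_h$. Every vertex of $W$ has $(3+o(1))d/m$ neighbors in $R_i$, and every vertex of $R_i$ has $(2+o(1))d/m$ neighbors in $W$. So Hall's theorem gives a matching of $W$ into $R_i$. Given $A\subseteq W$ with $|A|\geq2$, let $A'\subseteq R_i$ be its set of partners. By Lemma~\ref{lem:gallai}, $G[R_i]$ has at least $|A|/6$ disjoint $A'$-paths, and the matching extends them to disjoint $A$-paths.

It remains to find the initial paths. Let $Z$ meet every directed path from $W_1$ to $W_h$, and let $U$ be the set of vertices reachable from $W_1\setminus Z$ by directed paths avoiding $Z$. Then $U\cap W_h=\varnothing$, and every arc leaving $U$ ends in $Z\setminus W_1$. The middle sum below is the number of arcs leaving $U$ minus the number entering it, so
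\[
(1-o(1))\frac dm|W_1\setminus Z|-\beta
\leq\sum_{v\in U}\bigl(d^+(v)-d^-(v)\bigr)
\leq(1+o(1))\frac dm|Z\setminus W_1|.
\]
It follows that $|Z|\geq(1-o(1))n/m$. By Menger's theorem, there are at least $(1-o(1))n/m$ disjoint directed paths from $W_1$ to $W_h$. Each has $h=(1-o(1))m$ vertices, so together they cover $(1-o(1))n$ vertices. Lemma~\ref{lem:join} joins them into a cycle.
\end{proof}

\section{Concluding remarks}
The scale $\log^3n$ in Theorem~\ref{thm:main} comes from using $\Theta(\log n)$ disjoint linking sets. Each has density $p=o(1/\log n)$ and must satisfy $p^2t=\omega(\log n)$. The square cannot be removed from Theorem~\ref{thm:components}, as the standard example of two large cliques joined by a matching of size $s$ shows.

Two further results of~\cite{CHS} play no part in our proof, and we have not reproved them. One is that expansion itself survives sampling. The other is the existence of highly connected spanning bipartite subgraphs, which is deduced there from the connectivity case of Theorem~\ref{thm:sample-tough}.

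\end{document}
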